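# Maximum-size popular matchings under gross substitutes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandl and Kavitha showed how to compute a maximum-size popular many-to-many matching. Csáji, Király and Yokoi extended this to matroid constraints. Both results require each agent to rank its individual partners in one fixed order. We remove this requirement: the problem is solvable in polynomial time for all strict gross-substitutes preferences over sets of partners, and more generally under an ordinal exchange axiom. The result allows lower quotas and a primary objective. The matching found gives every agent at least as many partners as any other popular matching does.

With only classical substitutability the problem is NP-hard. We also settle two open questions. Finding a min-cost popular maximum matching in a hospitals/residents instance is NP-hard, and verifying popularity under matroid constraints is coNP-complete.

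## 1. Introduction

### Previous results

A matching is *popular* if it does not lose a head-to-head election against any other matching. In one-to-one markets with strict two-sided preferences, a maximum-size popular matching can be found efficiently [HK13, Kav14]. The known extensions to multiple partners are as follows.

* Brandl and Kavitha [BK16] gave a linear-time algorithm for many-to-many markets with capacities. Their matching is also largest among the *weakly popular* matchings. Nasre and Rawat [NR17] independently treated a many-to-one model.
* Kamiyama [Kam20] handled weakly base orderable matroid constraints. Csáji, Király and Yokoi [CKY24] handled arbitrary matroids by proving a new exchange theorem for ordered matroids.
* Popularity within a restricted set of candidates was treated for lower quotas by Nasre, Nimbhorkar, Ranjan and Sarkar [NNRS22], and for maximum-weight common independent sets by Csáji, Király, Takazawa and Yokoi [CKTY24].

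In all these works preferences are *responsive*: whether an agent prefers partner $x$ to partner $y$ does not depend on its other partners. (M♮-concave functions appear in [CKTY24], but as a global objective in the one-sided model, not as voters' preferences.) Responsiveness excludes a course that values a mix of students, or a firm that values a team by its best assignment to jobs. The standard domain for such preferences is the gross-substitutes class of Kelso and Crawford [KC82].

### New results

Precise definitions are in Section 2.

1. **Main result (Theorem 1).** A maximum-size popular matching exists and can be computed in polynomial time for all strict gross-substitutes preferences. This remains true within the matchings that maximize edge weights plus concave functions of the degrees. For responsive preferences our election is the established one, so the theorem strictly extends the maximum-size theorems of [BK16] and [CKY24]. The gain is in the preference domain; the linear running time of [BK16] is already optimal in its own model.
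2. **Classical substitutability is not enough (Theorem 2).** If we only assume that choice functions are substitutable and size-monotone, the problem is NP-hard.
3. **Costs (Theorem 3).** Kavitha and Makino [KM24, Section 4] ask for a polynomial-time algorithm for min-cost popular maximum matching in hospitals/residents instances. We show that the problem is NP-hard, even with capacities at most 2.
4. **Verification (Theorem 4).** The conclusion of [CKY24] asks whether popularity, or any of three variants, can be verified efficiently under matroid constraints. All four problems are coNP-complete. So is verifying weak popularity in the model of [BK16].

Our algorithm treats the levels of [Kav14, BK16] as integer prices. It is related to the salary adjustment process of [KC82] and to auctions for matroid intersection [SI95, HK26]. The main new tool is Lemma 6, which bounds how far a demand can move when prices change.

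## 2. Model and main theorem

Let $G=(A\cup B,E)$ be a bipartite graph with $m$ edges and maximum degree $d$. Parallel edges are allowed. Let $E_z$ be the set of edges at agent $z$, and write $M_z=M\cap E_z$.

Each agent has a nonempty family $\mathcal F_z\subseteq 2^{E_z}$ of feasible sets and a strict linear order $\succ_z$ on $\mathcal F_z$. A *matching* is a set $M\subseteq E$ with $M_z\in\mathcal F_z$ for all $z$. Algorithms are given a membership oracle, a comparison oracle, and one feasible set for each agent.

### Votes

Fix an agent and drop the subscript. Let $\bot$ be a null partner, with $X+\bot=X-\bot=X$.

A *move from* $X\in\mathcal F$ is a pair $(u,v)\ne(\bot,\bot)$ such that $u$ is $\bot$ or an edge of $X$, $v$ is $\bot$ or an edge outside $X$, and $X-u+v\in\mathcal F$. The move is *improving* if $X-u+v\succ X$. Put $\iota_X(u,v)=1$ for improving moves and $\iota_X(u,v)=0$ for other moves.

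Let $X\ominus Y$ be the multiset consisting of $X\setminus Y$ and $(|Y|-|X|)^+$ copies of $\bot$. Both $X\ominus Y$ and $Y\ominus X$ have size
$$k(X,Y)=\max(|X\setminus Y|,|Y\setminus X|)=|X\setminus Y|+(|Y|-|X|)^+ .$$
The function $k$ satisfies the triangle inequality.

A *pairing for* $(X,Y)$ is a bijection from $X\ominus Y$ to $Y\ominus X$ in which every pair is a move from $X$. Each improving pair is a vote for $Y$, and each other pair is a vote for $X$. As in [BK16], the pairing is chosen adversarially for $X$. Thus, if $\mu(X,Y)$ is the largest number of improving pairs in a pairing, we set
$$\mathrm{vote}(X,Y)=k(X,Y)-2\mu(X,Y),\qquad \Delta(M,N)=\sum_z \mathrm{vote}_z(M_z,N_z).$$

Let $\mathcal O$ be a set of matchings, by default all of them. A matching $M\in\mathcal O$ is *popular in* $\mathcal O$ if $\Delta(M,N)\ge0$ for all $N\in\mathcal O$. It is *weakly popular in* $\mathcal O$ if $\Delta(N,M)\le0$ for all $N\in\mathcal O$.

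Call an agent *monotone* if every move $(\bot,v)$ is improving. Call it *responsive* if it is monotone, $\mathcal F$ is the family of independent sets of a matroid, and swaps are judged by one fixed ranking of the edges.

For responsive agents with capacities, our vote is exactly that of [BK16]. For matroids it is that of [Kam20]. The definition in [CKY24] places one more condition on pairings; Remark 8 covers it.

### Preferences

We assume the following exchange axiom.

> **(EX)** For all $X,Y\in\mathcal F$ and $u\in X\ominus Y$, there is $v\in Y\ominus X$ such that $X-u+v$ and $Y-v+u$ are both feasible, and $X-u+v\succ X$ or $Y-v+u\succ Y$.

This is a variant of quasi M-concavity [MS03] and of ordinal concavity [YHKY]. It guarantees that pairings exist (Proposition 7).

Gross-substitutes valuations are the M♮-concave set functions [FY03]. An M♮-concave function $f$ with effective domain $\mathcal F$ has the following property [Mur21, Theorem 2.2]: for $X,Y\in\mathcal F$ and $u\in X\ominus Y$, there is $v\in Y\ominus X$ with
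$$f(X-u+v)+f(Y-v+u)\ge f(X)+f(Y).$$
Call $f$ *strict* if sets one move apart have different values. A small additive perturbation makes any M♮-concave $f$ strict. For strict $f$, the inequality shows that every linear order refining $f$ satisfies (EX). Some strictness is needed: with ties, deciding whether a popular matching exists is NP-hard already in one-to-one markets [BIM10].

Responsive agents arise from positive additive $f$ on a matroid. For a non-responsive example, take a course with two seats, students $x,x'$ of one type, and students $y,y'$ of another. Let $f$ be a sum of scores plus a large bonus for each type represented. This function is M♮-concave. The course prefers $y$ to $x$ when it holds $x'$, and prefers $x$ to $y$ when it holds $y'$.

The family $\mathcal F$ may be any generalized matroid, so lower quotas are allowed.

### The theorem

An *objective* is a function
$$W(M)=\sum_{e\in M}w(e)+\sum_z\varphi_z(|M_z|)$$
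with rational data and every $\varphi_z$ concave. Examples are $W=0$, size, weight, and the coverage $\sum_z\min(|M_z|,\ell_z)$ of soft lower quotas $\ell_z$.

**Theorem 1.** *Suppose every agent satisfies (EX) and a matching exists. Let $\mathcal O$ be the set of matchings that maximize an objective $W$. In polynomial time one can find $M\in\mathcal O$ such that*
$$-\Delta(N,M)\ \ge\ \Delta(M,N)\ \ge\ \sum_z\big(|N_z|-|M_z|\big)^+\qquad\text{for all }N\in\mathcal O.\tag{1}$$
*Moreover:*

* *(a) $M$ is popular in $\mathcal O$. Every $N$ that is popular or weakly popular in $\mathcal O$ has $|N_z|\le|M_z|$ for every agent $z$. In particular, $M$ has maximum size among these matchings.*
* *(b) If all agents are monotone, then $|M|\ge\frac23|N|$ for all $N\in\mathcal O$.*
* *(c) If $W=0$, the algorithm makes $O(m^2d)$ oracle calls. If also $\emptyset\in\mathcal F_z$ for all $z$, it makes $O(md)$ calls.*

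Section 3 proves the first inequality of (1). Section 4 proves the theorem for $W=0$. Section 5 reduces general $W$ to that case.

## 3. A single agent

Fix an agent with edge set $S$ that satisfies (EX). A *price vector* is a function $p:S\cup\{\bot\}\to\mathbb Z$; prices are paid to the agent. Put $p(X)=\sum_{e\in X}(p(e)-p(\bot))$. Adding a constant to $p$ does not change these values, and
$$p(X)-p(Y)=\sum_{u\in X\ominus Y}p(u)-\sum_{v\in Y\ominus X}p(v).\tag{2}$$

The *demand* $D(p)$ is the $\succ$-best set among the feasible sets that maximize $p(X)$. Say that $p$ *supports* $X\in\mathcal F$ if
$$p(u)-p(v)\ge\iota_X(u,v)\qquad\text{for every move }(u,v)\text{ from }X.\tag{3}$$
Since $p$ is integral, $p$ supports $D(p)$.

**Lemma 5.**

* *(a) $D(p)$ is the only set supported by $p$.*
* *(b) Let $L\subseteq S\cup\{\bot\}$, $X=D(p)$ and $Y=D(p+\mathbf 1_L)$. Then every element of $Y\ominus X$ lies in $L$, and no element of $X\ominus Y$ does.*

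*Proof.* Suppose $p$ supports $X$ and $q$ supports $Y$, and put $\delta=q-p$. Given $u\in X\ominus Y$, take $v$ from (EX). Adding (3) for the move $(u,v)$ from $X$ and for the move $(v,u)$ from $Y$ gives
$$\delta(v)-\delta(u)\ge\iota_X(u,v)+\iota_Y(v,u)\ge1.$$
Symmetrically, for every $v\in Y\ominus X$ there is $u\in X\ominus Y$ with $\delta(v)-\delta(u)\ge 1$. Taking $\delta=0$ proves (a), and taking $\delta=\mathbf 1_L$ proves (b). ∎

Part (b) with $L=\{e\}$ gives the following rule.

> **Unit-change rule.** Raising $p(e)$ by one leaves the demand unchanged or changes it by a move $(u,e)$. Lowering $p(e)$ by one leaves it unchanged or changes it by a move $(e,v)$.

So the new demand can be found with $O(|S|)$ oracle calls.

**Lemma 6.** *Let $X=D(p)$, $Y=D(q)$ and $\delta=q-p$. Then $\delta(Y)-\delta(X)\ge k(X,Y)$.*

*Proof.* Add a constant to $q$ so that $\delta\ge0$. Let $T=\max\delta$ and $L_t=\{u\in S\cup\{\bot\}:\delta(u)\ge t\}$. Put
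$$X_t=D(p+\mathbf 1_{L_1}+\dots+\mathbf 1_{L_t}),$$
so that $X_0=X$ and $X_T=Y$. By Lemma 5(b), $\delta\ge t$ on $X_t\ominus X_{t-1}$ and $\delta\le t-1$ on $X_{t-1}\ominus X_t$. Hence (2) gives
$$\delta(X_t)-\delta(X_{t-1})\ge k(X_{t-1},X_t).$$
Sum over $t$ and apply the triangle inequality. ∎

The next statement says that two sets cannot each beat the other. This is not obvious, because $\mathrm{vote}(X,Y)$ depends on preferences near $X$, while $\mathrm{vote}(Y,X)$ depends on preferences near $Y$. Together with Remark 8, it generalizes the exchange theorem of [CKY24], from which we take the idea of using the assignment dual.

**Proposition 7.** *For all $X,Y\in\mathcal F$, a pairing for $(X,Y)$ exists, and $\mathrm{vote}(X,Y)+\mathrm{vote}(Y,X)\le0$.*

*Proof.* Let $\mathcal F'$ consist of the feasible sets $Z$ with $X\cap Y\subseteq Z\subseteq X\cup Y$ whose size lies between $|X|$ and $|Y|$, inclusive. The two sets produced by (EX) lie between the intersection and the union of the two given sets, and their sizes lie between the given sizes. So $\mathcal F'$ satisfies (EX).

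We work in $\mathcal F'$. Its moves from $X$ are exactly the original moves $(u,v)$ with $u\in X\ominus Y$ and $v\in Y\ominus X$, and symmetrically for $Y$.

Maximizing the number of improving pairs in a pairing for $(X,Y)$ is a transportation problem, in which the copies of $\bot$ form one node. By (2), its linear programming dual is
$$\text{minimize } p(X)-p(Y)\ \text{ over real } p \text{ satisfying (3)}.$$

The dual is feasible: take $p=1$ on $X\ominus Y$ and $p=0$ elsewhere. If $p$ is feasible and integral, then $X=D(p)$ by Lemma 5(a), so its value is nonnegative. Multiplying a rational feasible point by a common denominator keeps it feasible. Hence the dual is bounded below by $0$.

By duality and total unimodularity, a pairing exists, and some integral $p$ satisfies
$$X=D(p),\qquad p(X)-p(Y)=\mu(X,Y).$$
Likewise some integral $q$ satisfies $Y=D(q)$ and $q(Y)-q(X)=\mu(Y,X)$. With $\delta=q-p$, Lemma 6 gives
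$$\mu(X,Y)+\mu(Y,X)=\delta(Y)-\delta(X)\ge k(X,Y),$$
which is the claim. ∎

Summing over agents gives $\Delta(M,N)+\Delta(N,M)\le0$ for all matchings $M,N$. This is the first inequality of (1). It also shows that popular matchings are weakly popular.

**Remark 8 (the convention of [CKY24]).** For $|X|<|Y|$, that paper allows the pair $(v,\bot)$ in a pairing for $(Y,X)$ only if $X+v\in\mathcal F$. Theorem 1 also holds under this convention, provided all agents are monotone and every $\mathcal F_z$ is the family of independent sets of a matroid.

Restricting pairings can only increase $\Delta$, so only Proposition 7 needs checking. Work in $\mathcal F'$ and choose $p$ as above. Let $q$ be any integral feasible point of the dual of the restricted problem for $(Y,X)$, and put $\delta=q-p$.

Obtain $p',q'$ by lowering $p(\bot)$ and $q(\bot)$ by the same large integer. Then $q'$ supports $Y$, and $X'=D(p')$ has size $|Y|$. Lowering the price of $\bot$ is equivalent to raising all prices on $S$, so $X\subseteq X'$ by Lemma 5(b).

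Each $v\in X'\setminus X$ has $X+v\in\mathcal F'$. Hence $p(\bot)-p(v)\ge1$ and $q(v)-q(\bot)\ge0$. It follows that $\delta(X')-\delta(X)\ge|X'\setminus X|$. Lemma 6 applied to $p',q'$ gives $\delta(Y)-\delta(X')\ge|Y\setminus X'|$. Adding these,
$$q(Y)-q(X)\ge k(X,Y)-\mu(X,Y)\ge0.$$
Duality now yields a restricted pairing for $(Y,X)$ with at least $k(X,Y)-\mu(X,Y)$ improving pairs, as required.

## 4. The auction

From now on $p,q\in\mathbb Z^E$ and $p(\bot)=q(\bot)=0$. Agents in $A$ face prices $p$, and agents in $B$ face prices $q$.

**Lemma 9.** *Let $M$ be a matching. Suppose $p$ supports $M_a$ for all $a\in A$, $q$ supports $M_b$ for all $b\in B$, and $p+q\in\{0,1\}^E$. Then every matching $N$ satisfies*
$$\sum_z\mu_z(M_z,N_z)\le|M\setminus N|\qquad\text{and}\qquad\Delta(M,N)\ge\sum_z(|N_z|-|M_z|)^+.$$
*This holds without (EX), as long as pairings exist.*

*Proof.* Sum (3) over a pairing and use (2). This gives $\mu_a(M_a,N_a)\le p(M_a)-p(N_a)$ for $a\in A$, and the same with $q$ for $b\in B$. Therefore
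$$\sum_z\mu_z(M_z,N_z)\le(p+q)(M)-(p+q)(N)\le|M\setminus N|.$$
The second claim follows because
$$\sum_z k(M_z,N_z)=2|M\setminus N|+\sum_z(|N_z|-|M_z|)^+.\qquad∎$$

We now construct such $M,p,q$. Throughout, let $X=\bigcup_{a\in A}D_a(p)$ and $Y=\bigcup_{b\in B}D_b(q)$ be the current demands of the two sides.

> **Start.** Set $p\equiv1$ and $q\equiv-1$ on $E$.
>
> **Phase 1.** While there is an edge $e\in X\setminus Y$: if $p(e)+q(e)=0$, raise $q(e)$ by one; otherwise lower $p(e)$ by one.
>
> **Phase 2.** While there is an edge $e\in Y\setminus X$: if $p(e)+q(e)=0$, raise $p(e)$ by one; otherwise lower $q(e)$ by one.
>
> **Output** $M=X$.

Clearly $p+q\in\{0,1\}^E$ at all times.

**Lemma 10.** *If a matching exists, the auction stops after $O(m^2)$ steps with $X=Y$. If $\emptyset\in\mathcal F_z$ for all $z$, it stops after at most $4m$ steps.*

*Proof.* Consider a Phase 1 step at $e\in X\setminus Y$ and apply the unit-change rule. If $q(e)$ rises, only $e$ can enter $Y$, and $e\in X$. If $p(e)$ falls, only $e$ can leave $X$, and $e\notin Y$. So no edge enters $Y\setminus X$ during Phase 1. Symmetrically, $X\setminus Y$ stays empty during Phase 2. Thus $X=Y$ if the auction stops.

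We claim that in Phase 1 every $e\in X\setminus Y$ has $q(e)\le m$. Suppose $q(e)>m$. Then some $t\in\{1,\dots,m\}$ is not a value of $q$. Since $p+q\in\{0,1\}^E$,
$$L:=\{f\in E:q(f)>t\}=\{f\in E:p(f)\le-t\},$$
and $e\in L$. Let $N$ be any matching.

* For $b\in B$, take a pairing for $(Y_b,N_b)$. Each pair has $q(u)\ge q(v)$, so $v\in L$ implies $u\in L$. Hence $|Y\cap L|\ge|N\cap L|$.
* For $a\in A$, take a pairing for $(X_a,N_a)$. Each pair has $p(u)\ge p(v)$, so $u\in L$ implies $v\in L$. Hence $|N\cap L|\ge|X\cap L|$.

Since $e\in(X\setminus Y)\cap L$, there is an edge $f\in(Y\setminus X)\cap L$. This edge has been in $Y\setminus X$ since the start, so its prices have never changed. Then $q(f)=-1$, contradicting $f\in L$. This proves the claim.

In Phase 2, every $e\in Y\setminus X$ has $p(e)\le m$. Otherwise the same argument, with the sides exchanged, would produce an edge in the empty set $X\setminus Y$.

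All prices therefore have absolute value $O(m)$. Each price is monotone within a phase, so there are $O(m^2)$ steps.

Finally suppose $\emptyset$ is feasible for every agent. A pairing for $(Z,\emptyset)$ shows that every edge of a demanded set $Z$ has nonnegative price. So $Y=\emptyset$ at the start, and Phase 2 is vacuous. In Phase 1 the pair $(p(e),q(e))$ follows the sequence
$$(1,-1),\ (1,0),\ (0,0),\ (0,1),\ (-1,1),$$
and in the last state $e\notin X$. Each edge is thus processed at most four times. ∎

*Proof of Theorem 1 for $W=0$.* Proposition 7 and Lemmas 9 and 10 give (1).

By (1), $M$ is popular. If $N$ is weakly popular, then $\Delta(M,N)\le0$, so (1) forces $|N_z|\le|M_z|$ for all $z$. This proves (a).

For a monotone agent, $\mu_z(M_z,N_z)\ge|N_z|-|M_z|$. Summing and using Lemma 9 gives $2(|N|-|M|)\le|M|$. This proves (b).

Each step costs $O(d)$ oracle calls. For the initial demands, note that an agent's given feasible set is supported by the prices $+1$ on its edges and $-1$ on all other edges. From there, $O(m)$ unit changes in total reach the starting prices. This proves (c). ∎

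## 5. General objectives

As in [CKTY24], we use duality to describe the optimal matchings. We must also check that restricting to them does not change the election. We use the following theorem of Murota ([Mur96]; [Mur03, Theorem 8.17]).

> Let $f_A,f_B$ be M♮-concave set functions on $E$ whose effective domains intersect. There is $\pi\in\mathbb R^E$ with
> $$\arg\max(f_A+f_B)=\arg\max(f_A-\pi)\cap\arg\max(f_B+\pi).$$
> Given value oracles and a set in each domain, such a $\pi$ and a maximizer can be computed in polynomial time.

Consider one agent and a function $g(Z)=c(Z)+\varphi(|Z|)$, with $c$ additive and $\varphi$ concave. For $u\in X\ominus Y$ and $v\in Y\ominus X$,
$$g(X-u+v)+g(Y-v+u)\ge g(X)+g(Y).\tag{4}$$
Indeed, either both sizes are unchanged, or the smaller grows by one and the larger shrinks by one.

**Lemma 11.** *Let $\mathcal F^*$ be the set of maximizers of $g$ in $\mathcal F$. Then $\mathcal F^*$ satisfies (EX). For $X,Y\in\mathcal F^*$, the pairings for $(X,Y)$ are the same in $\mathcal F^*$ as in $\mathcal F$.*

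*Proof.* By (4), the two feasible sets that (EX) produces from two maximizers are again maximizers. This proves the first claim.

Now take a pairing for $(X,Y)$ in $\mathcal F$. Write $|Y|=|X|+\varepsilon j$ with $j\ge0$ and $\varepsilon=\pm1$. Exactly $j$ pairs contain $\bot$, and each changes the size by $\varepsilon$. By concavity,
$$\sum_{(u,v)}\big(g(X-u+v)-g(X)\big)=c(Y)-c(X)+j\big(\varphi(|X|+\varepsilon)-\varphi(|X|)\big)\ge g(Y)-g(X)=0.$$
Every term on the left is at most $0$, so all terms are $0$. Thus every pair is a move in $\mathcal F^*$. The converse is immediate. ∎

*Proof of Theorem 1.* Define
$$f_A(M)=w(M)+\sum_{a\in A}\varphi_a(|M_a|),\qquad f_B(M)=\sum_{b\in B}\varphi_b(|M_b|),$$
with value $-\infty$ when some agent on the respective side has an infeasible set. By (EX) and (4), both functions are M♮-concave. Compute $\pi$ and an optimal matching.

The functions $f_A-\pi$ and $f_B+\pi$ are sums over agents of functions $g_z$ of the form above, on disjoint edge sets. So $\mathcal O$ is exactly the set of matchings of the market with families $\mathcal F^*_z$. The optimal matching gives a member of each $\mathcal F^*_z$, and hence also a membership test.

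By Lemma 11, this market satisfies (EX) and has the same votes as the original market on $\mathcal O$. Apply the case $W=0$ to it. ∎

## 6. Classical substitutability is not enough

The remaining results concern *hospitals/residents* instances. Each resident takes at most one hospital and prefers being matched to being unmatched. A matching is *perfect* if it matches every resident and fills every hospital.

An agent's *choice function* selects its best feasible subset of any offered set. Stable matching theory usually assumes only that this function is substitutable and size-monotone. Choosing the top applicants of a fixed ranking, up to capacity, has both properties.

**Theorem 2.** *It is NP-hard to decide whether some popular matching is perfect, and hence to find a maximum-size popular matching. This holds even if every hospital has only a capacity constraint, prefers larger sets to smaller ones, and has a choice function that takes the top applicants of a fixed ranking.*

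*Proof.* We reduce from Exact Cover by 3-Sets, with universe $U$ of size $3n$ and a family $\mathcal T$ of triples.

The *ordinary* residents are the elements of $U$ and, for each $T\in\mathcal T$, a set $D_T$ of three dummies. The other residents are $y$, $\ell_0$, and $\ell_T$ for each $T\in\mathcal T$. The hospitals are:

| Hospital | Capacity | Neighbours |
|---|---|---|
| $h_T$, for $T\in\mathcal T$ | 4 | $T\cup D_T\cup\{y,\ell_T\}$ |
| $s$ | $3n$ | all dummies |
| $g$ | 1 | all ordinary residents, and $\ell_0$, ranked last |
| $g'$ | 1 | $y$ |

Ordinary residents rank $g$ first, dummies rank $s$ last, and $y$ ranks $g'$ last. All agents except the $h_T$ are responsive. Unspecified orders are arbitrary.

Hospital $h_T$ prefers larger sets. Among sets of equal size, those avoiding $\ell_T$ come first, in an additive order. The 4-sets containing $\ell_T$ are ordered in three groups:

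1. the two *good* sets $T+\ell_T$ and $D_T+\ell_T$;
2. the sets containing $y$;
3. all the others.

Thus $h_T$ chooses the top four applicants of a ranking with $\ell_T$ last, as required.

Suppose $M$ is popular and perfect. Then $M$ contains $\ell_0g$, $yg'$ and every $\ell_Th_T$. Suppose some $h_T$ holds a set that is not good, and let $r$ be an ordinary resident in it. Move $y$ to $h_T$, move $r$ to $g$, and leave $\ell_0$ unmatched. The agents $y,h_T,r,g$ vote for this change, and only $\ell_0,g'$ vote against it. This contradicts popularity. So every $h_T$ holds a good set, and the triples $T$ for which $h_T$ holds $T+\ell_T$ form an exact cover.

Conversely, take an exact cover. Give $h_T$ the set $T+\ell_T$ if $T$ is in the cover, and $D_T+\ell_T$ otherwise. Send the remaining $3n$ dummies to $s$, and add $\ell_0g$ and $yg'$. This matching $M$ is perfect. Define prices $(p,q)$, for residents and hospitals respectively, as follows:

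* $(0,1)$ on the edges at $\ell_0$ and at each $\ell_T$;
* $(1,0)$ on the other edges of $M$;
* $(1,-1)$ on the edges at $s$ outside $M$;
* $(0,0)$ on all remaining edges.

Every move from $M$ has price difference at least $1$ in (3), except for moves of three kinds, which have difference $0$: dropping a zero-price partner, a dummy's move to $s$, and a swap at $h_T$ that keeps $\ell_T$. None of these is improving; in the last case, one swap cannot turn a good set into the other good set. So (3) holds for every agent, and $M$ is popular by Lemma 9. ∎

## 7. Two open problems for responsive agents

In this section all agents are responsive and the graph is simple. Both proofs count votes in the following way.

Let $M$ match every resident. Fix another matching $N$ and a pairing for $(M_h,N_h)$ at each hospital $h$. The *displacement graph* has as nodes the residents whose assignment changes. It has an arc $x\to y$ if $x$ moves to the $M$-hospital of $y$ and is paired with $y$ there. The *gain* of the arc is the sum of the votes of $x$ and of that hospital, counting $+1$ for $N$ and $-1$ for $M$.

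This graph is a disjoint union of directed cycles and paths, possibly of length zero. The net vote for $N$ is the total gain of the arcs plus two end terms for each path:

* The first resident is paired with $\bot$ by its old hospital. This contributes $-1$.
* The last resident either becomes unmatched, contributing $-1$, or is paired with $\bot$ by a hospital that has a free seat in $M$. The latter contributes $+1$ plus the resident's own vote.

The maximum net vote over all choices of pairings is $-\Delta(M,N)$.

### 7.1 Min-cost popular maximum matchings

A *popular maximum matching* is one that is popular in the set of maximum-size matchings. A *dominant* matching is a popular matching that beats every larger matching. In one-to-one markets, a min-cost matching of either kind can be found in polynomial time [Kav24, CK18]. In many-to-many markets, the same is true of min-cost popular perfect matchings [KM24].

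**Theorem 3.** *Finding a min-cost popular maximum matching, or a min-cost dominant matching, is NP-hard in hospitals/residents instances with capacities at most $2$ and costs in $\{0,1\}$.*

*Proof.* Let $H$ be a graph on vertex set $V$, and let $\Gamma(i)$ be the neighbourhood of $i$. For each $i\in V$, create residents $r_i,s_i$, a hospital $g_i$ of capacity 1, and a hospital $h_i$ of capacity 2. This gadget is the rural-hospitals example of [BK16]. The rankings, best first and arbitrary within braces, are
$$\begin{aligned}
r_i&:\ g_i,\ h_i, & g_i&:\ r_i,\ \{s_j:j\in\Gamma(i)\},\ s_i,\\
s_i&:\ g_i,\ h_i,\ \{g_j:j\in\Gamma(i)\},\qquad & h_i&:\ r_i,\ s_i.
\end{aligned}$$

For $I\subseteq V$, let $M_I$ contain $r_ih_i$ and $s_ig_i$ for $i\in I$, and $r_ig_i$ and $s_ih_i$ for $i\notin I$. The maximum matchings are those that match all residents.

*Every popular maximum matching $M$ equals $M_I$ for an independent set $I$.* If $s_j$ is at $g_i$ with $i\ne j$, then moving it to $h_j$ wins by two votes to one. So no such edge is used. If $r_i$ and $s_i$ are both at $h_i$, then $g_i$ is empty, and moving $r_i$ there wins by two votes to one. Hence $M=M_I$ for some $I$.

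Suppose $i,j\in I$ are adjacent. Move $r_j$ to $g_j$, $s_j$ to $g_i$, and $s_i$ to $h_i$. The agents $r_j,g_j,g_i,h_i$ vote for this maximum matching, and only $s_j,s_i,h_j$ vote against it. So $I$ is independent.

*If $I$ is independent, then $M_I$ is popular among all matchings.* Consider any displacement graph. The only possible arcs of positive gain are $r_i\to s_i$ with $i\in I$, and they have gain $2$. For $i\in I$, every arc leaving $s_i$ has gain $-2$. Indeed, $s_i$ leaves its first choice, and it displaces either $r_i$ at $h_i$, or $r_j$ at $g_j$ for a neighbour $j\notin I$.

Thus every positive arc is followed by an arc of gain $-2$, unless it ends a path. In particular, cycles contribute at most $0$.

Only the hospitals $h_j$ have free seats, and a resident who moves to one votes against the move. So the final end term of a path is at most $0$. A path that does not end with a positive arc therefore contributes at most $-1$.

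Now suppose a path ends with $r_i\to s_i$, where $i\in I$. Only $s_i$ could precede $r_i$, so the path is this single arc. Then $h_i$ pairs the departing $r_i$ with $\bot$. Nulls occur on only one side of a pairing, so $h_i$ cannot also pair an arriving $s_i$ with $\bot$. No other neighbour of $s_i$ has a free seat, so $s_i$ is unmatched. The path contributes $-1+2-1=0$. Hence $M_I$ is popular.

Every popular matching matches all residents, since an unmatched $r_i$ or $s_i$ could be added to $h_i$. So the popular matchings, the dominant matchings and the popular maximum matchings all coincide with the matchings $M_I$ for independent $I$.

Give each edge $r_ig_i$ cost 1 and all other edges cost 0. Then $M_I$ costs $|V\setminus I|$, so the minimum cost is the vertex cover number of $H$. ∎

### 7.2 Verification

With capacities alone, popularity can be verified in polynomial time [KMK20]. For matroid constraints, [CKY24] defines four notions and proves
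$$\text{super popular}\Rightarrow\text{popular}\Rightarrow\text{defendable}\Rightarrow\text{weakly defendable}.$$

The outer two are defined like popularity and weak popularity, but with a larger class of pairings. On each side of the market, these must consist of feasible swaps and cover every entering edge that cannot simply be added. Suppose the first matching in a comparison gives every agent a base. Then no edge can be added, and a feasible swap stays within one agent. In that case these pairings coincide with ours.

**Theorem 4.** *The following problems are coNP-complete for a given matching in a hospitals/residents instance.*

* *(a) Deciding weak popularity, when hospitals have only capacity constraints and all capacities are at most $2$.*
* *(b) Deciding popularity, or any of the four notions above, when hospitals have laminar matroids of rank at most $2$.*

*Proof.* Votes can be computed by weighted bipartite matching, so all these problems are in coNP.

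For hardness we adapt the forbidden-pairs reduction from 3-SAT [GMO76]. Given a formula with $n$ variables and $c$ clauses, build a digraph $K$ with junction nodes $t_0,\dots,t_{n+c}$ and two nodes $x_o,y_o$ for each literal occurrence $o$.

* For variable $i$, add two paths from $t_{i-1}$ to $t_i$, one for each truth value. Each path first visits a new node of its own, and then visits the nodes $x_o$ of all occurrences falsified by that value.
* For each occurrence $o$ in clause $j$, add the path $t_{n+j-1}\to y_o\to t_{n+j}$.
* Add the *closing arc* $t_{n+c}\to t_0$.

Call a directed cycle of $K$ *clean* if there is no $o$ for which it contains both $x_o$ and $y_o$. A clean cycle exists if and only if the formula is satisfiable.

The nodes of $K$ are the residents. In the given matching $M$, the residents $x_o$ and $y_o$ share a hospital $h_o$ of capacity 2, and every other resident has its own hospital of capacity 1. So $M$ is perfect. For each arc $u\to v$ of $K$, make $u$ adjacent to the hospital of $v$.

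Each resident ranks its own hospital first, except that $t_{n+c}$ prefers the hospital of $t_0$. Each hospital of capacity 1 ranks its own resident last. Let $x_o^-$ and $y_o^-$ be the unique predecessors of $x_o$ and $y_o$ in $K$. Hospital $h_o$ ranks its four distinct neighbours as
$$y_o^-\succ y_o\succ x_o^-\succ x_o .$$
For (b) only, add the constraint that $h_o$ takes at most one of $x_o^-$ and $y_o^-$.

*Suppose a clean cycle exists.* Move each resident on it to the hospital of its successor. The resulting matching $N$ is perfect and feasible in both versions. Each agent changes at most one partner, so the pairings are unique. The closing arc has gain $2$ and the other arcs have gain $0$. Thus $\Delta(N,M)=2$ and $\Delta(M,N)=-2$, and $M$ has none of the listed properties.

*Suppose no clean cycle exists.* The possible arcs of a displacement graph are:

| Arc | Gain |
|---|---|
| the closing arc | $2$ |
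| any other arc of $K$ | $0$ |
| a *back arc* $y_o^-\to x_o$ | $0$ |
| $x_o^-\to y_o$ | $-2$ |

There are no free seats, so each path has end terms totalling $-2$ and contributes at most $0$. A positive net vote therefore requires a cycle that contains the closing arc and no arc of gain $-2$.

Follow such a cycle from $t_0$. It visits $t_1,\dots,t_n$ before it can use a back arc. A back arc would enter a path of some variable $i$ and force a second visit to $t_i$, which is impossible. We conclude:

> If the net vote for $N$ is positive, the displacement graph contains a cycle of $K$.

In version (b), such a cycle would be clean, since $h_o$ cannot receive both $x_o^-$ and $y_o^-$. So $M$ is popular. Since $M$ gives every agent a base, it is also super popular, and hence has all four properties.

In version (a), suppose $\Delta(N,M)>0$ for some $N$. With capacities alone, every bijection is a pairing in both directions. So the net vote for $N$ is positive for every choice of pairings. At each $h_o$ that receives both $x_o^-$ and $y_o^-$, pair $x_o^-$ with $y_o$ and $y_o^-$ with $x_o$. The resulting displacement graph never contains both $x_o^-\to x_o$ and $y_o^-\to y_o$. The cycle of $K$ that it contains is therefore clean, a contradiction. So $M$ is weakly popular.

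In every case, $M$ has the property in question if and only if the formula is unsatisfiable. ∎
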